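\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sn}{\textup{\texttt{s}}}
\newcommand{\csn}{\textup{\texttt{cs}}}

\begin{document}

\title{Short proofs for connected searching of weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox[c]{10cm}{
\textbf{Abstract:} Dereniowski proved that connected edge searching of weighted trees is strongly NP-complete, and that it takes $O(n^3\log n)$ time when the degree is bounded. We give short proofs of both statements. Hardness follows from one direct reduction from Vertex Cover, and holds for subdivided stars with unit edge weights. The algorithm is a single recurrence and runs in $O(2^{\Delta}n^2)$ time for arbitrary weights, where $\Delta$ is the maximum degree.
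}
\end{center}

\section{Introduction}
\label{sec:intro}

In the edge searching game of Parsons~\cite{Parsons}, searchers move through a graph in pursuit of a fugitive who is invisible, arbitrarily fast, and aware of their plan. They win once every edge is \emph{clear}, that is, known not to hide the fugitive. The search is \emph{connected} if the clear edges always form a connected subgraph, and \emph{monotone} if a clear edge stays clear. In the weighted game, each edge prescribes how many searchers it takes to clear it, and each vertex how many it takes to guard it.

Barri\`ere, Flocchini, Fraigniaud and Santoro~\cite{BFFS} showed that monotone strategies suffice for connected searching of weighted trees. They also proposed an algorithm, which was later found not to be optimal~\cite{Der,KC}. Dereniowski~\cite{Der} determined the complexity of the problem. It is strongly NP-complete even if all edges have weight $1$, and it can be solved in $O(n^3\log n)$ time on trees of bounded degree with arbitrary weights. The related pathwidth problem is also NP-hard for weighted trees~\cite{MT}.

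The hardness proof in~\cite{Der} is a chain of three reductions: from $3$-partition to time-dependent scheduling, from there to searching with a fixed starting vertex, and from there to searching with a free one. The closest later work that we know is by Jin, Purohit, Svitkina, Vee and Wang~\cite{JPSVW}, on the similar problem of weighted one-shot pebbling. They prove it strongly NP-hard on out-trees, where the start is fixed. Both proofs multiply each number to be partitioned by the index of its group, and must then show that inequalities on partial sums force an exact partition.

We reduce from Vertex Cover instead. The shape of our tree comes from~\cite{Der}: a heavy center, and legs with alternating light and heavy vertices and a barrier at the end. What is new is the encoding, in which the input graph is tested \emph{after} the center has been released. Each edge of the graph is checked by counting the guards after one move. No scheduling problem, partition argument or gadget for the starting vertex is needed.

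The algorithm in~\cite{Der} maintains a collection of partial strategies for each subtree, and runs through all orders of the sons and all relevant numbers of searchers. Ours keeps one sequence of edges per subproblem and chooses only its first edge. Its tools are known, and we prove the two lemmas that we need. Dominant orders and the merging of blocks go back to Abdel-Wahab and Kameda~\cite{AK} and Liu~\cite{Liu}. Uncrossing by submodularity is used by Bienstock and Seymour~\cite{BS} and by Tamaki~\cite{Tamaki}. Jin et al.~\cite{JPSVW} develop a general theory of dominant schedules, using unions and intersections of partial schedules. They also give pebbling algorithms for series-parallel graphs and out-trees, with a factor $2^d$ in the out-degree $d$ for a subclass of the former. Our contribution to this part is the short derivation.

Section~\ref{sec:prelim} turns the game into a problem of ordering edges. Section~\ref{sec:basic} contains the two lemmas, and Section~\ref{sec:alg} derives the algorithm from them (Theorem~\ref{thm:alg}). Section~\ref{sec:hard} proves NP-completeness (Theorem~\ref{thm:hard}) and can be read directly after Section~\ref{sec:prelim}.

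\section{Preliminaries}
\label{sec:prelim}

Let $T$ be a tree with $n\geq2$ vertices and maximum degree $\Delta$, and let $w$ assign a positive integer to each vertex and each edge. We write $N(v)$ for the set of neighbors of $v$. The bracket $[\varphi]$ equals $1$ if $\varphi$ holds and $0$ otherwise.

\begin{definition}
At the beginning all edges are \emph{contaminated} and $k$ searchers stand on a \emph{starting vertex}. A move slides a group of searchers along an edge $e$. If $e$ is contaminated, the group must have at least $w(e)$ members, and $e$ becomes \emph{clear}. A clear edge is contaminated again if it meets a contaminated edge at a vertex $v$ holding fewer than $w(v)$ searchers. A \emph{connected $k$-search strategy} is a sequence of moves that keeps the clear subgraph connected and ends with all edges clear. The least $k$ for which one exists is $\csn(T)$.
\end{definition}

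We use two published results. One is the NP-completeness of Vertex Cover~\cite{Karp}. The other is the monotonicity theorem of~\cite{BFFS}, in the form in which~\cite{Der} also relies on it: \emph{every weighted tree $T$ has a connected $\csn(T)$-search strategy in which no edge is recontaminated.} As in~\cite{Der}, all strategies are from now on monotone, including those with a prescribed starting vertex.

Root $T$ at the starting vertex. A set $X$ of edges is \emph{closed} if, together with any edge, it contains the path from that edge to the root. The set of clear edges is always closed. Given a closed set $X$, a vertex is \emph{reached} if it is the root or an end of an edge of $X$. It is \emph{guarded} if it is reached and is incident to an edge outside $X$. Let $g(X)$ be the total weight of the guarded vertices.

Consider a move that clears the edge from $u$ to its son $v$, and let $X$ be the clear set after this move. The guarded vertices other than $v$ must keep their guards. The sliding group needs at least $w(uv)$ members, and also at least $w(v)$ unless $v$ is a leaf. Searchers that are not guarding can be brought to $u$ along clear edges. So the number of searchers that the move requires, its \emph{cost}, is exactly
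\begin{equation}\label{eq:cost}
g(X)+\varepsilon(u,v),\qquad
\varepsilon(u,v)=
\begin{cases}
w(uv)&\text{if $v$ is a leaf of $T$,}\\
\max\{0,\,w(uv)-w(v)\}&\text{otherwise.}
\end{cases}
\end{equation}
Thus only the order of clearing the edges matters.

\begin{definition}
A \emph{search} is a sequence $P$ of distinct edges in which every prefix is a closed set. It is \emph{complete} if it contains all edges, or equivalently if $g(P)=0$. The largest cost of a move of $P$ is denoted by $\sn(P)$, with $\sn(\emptyset)=0$.
\end{definition}

Hence $\csn(T)$ is the minimum of $\sn(P)$ over all roots and all complete searches $P$. We use the same terms for a rooted subtree of $T$, and for a forest of two disjoint ones. Only the edges of that subtree or forest are then considered, each root counts as reached, and $\varepsilon$ keeps its values from $T$.

\section{Searching trees -- merging and reordering}
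\label{sec:basic}

\begin{definition}
For searches $P$ and $Q$, write $P\preceq Q$ if $\sn(P)\leq\sn(Q)$ and $g(P)\leq g(Q)$. A complete search is \emph{dominant} if for every search $Q$ it has a prefix $P\preceq Q$, possibly the empty one.
\end{definition}

If $Q$ is complete and $P\preceq Q$, then $P$ is complete. So a dominant search is optimal for its root.

Cut a complete search after each move that brings $g$ strictly below all its earlier values, including $g(\emptyset)$. The pieces are its \emph{blocks}. They cover the search, because $g$ vanishes only at the end. The \emph{rise} of a block is the largest cost of its moves minus the value of $g$ just before the block.

Let $\sigma_1,\sigma_2$ be complete searches of disjoint rooted trees $F_1,F_2$. Their \emph{merge} is the complete search of $F_1\cup F_2$ built by repeating the following step. Compare the first unused block of $\sigma_1$ with that of $\sigma_2$, and append the one with the smaller rise. Ties are broken arbitrarily, and when one search is exhausted the rest of the other follows.

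\begin{lemma}\label{lem:merge}
If $\sigma_1$ and $\sigma_2$ are dominant, then so is their merge.
\end{lemma}
\begin{proof}
Let $Q$ be a search of $F_1\cup F_2$ and let $k=\sn(Q)$. Let $P$ be the longest prefix of the merge that consists of whole blocks and has $\sn(P)\leq k$. Let $x_i$ be the guarded weight in $F_i$ after $P$. We claim that $g(Q)\geq x_1+x_2$, which gives $P\preceq Q$.

Suppose not. Initially the guarded weight in each $F_i$ is at least $x_i$. Take the first move of $Q$ after which this fails, say for $i=1$. Up to this move the guarded weight in $F_2$ is at least $x_2$. Therefore the moves made in $F_1$, up to and including this one, form a search $Q_1$ of $F_1$ with
\[g(Q_1)<x_1\quad\text{and}\quad\sn(Q_1)\leq k-x_2.\]
By dominance, some prefix of $\sigma_1$ satisfies the same two inequalities. By the first, this prefix contains the whole first block of $\sigma_1$ not used in $P$. By the second, that block has rise at most $k-x_1-x_2$. The block that follows $P$ in the merge has no larger rise, so its moves cost at most $k$. This contradicts the choice of $P$.
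\end{proof}

The next lemma tells us which edge to clear first.

\begin{lemma}\label{lem:first}
Let $P$ be a nonempty search of a tree rooted at $v$, with $g(P)<w(v)$. For every search $Q$ with $\sn(Q)\geq\sn(P)$ there is a search $Q'\preceq Q$ that has the same first edge as $P$.
\end{lemma}
\begin{proof}
If $X$ and $Z$ are closed, then so are $X\cap Z$ and $X\cup Z$, and
\begin{equation}\label{eq:submodular}
g(X\cap Z)+g(X\cup Z)\leq g(X)+g(Z).
\end{equation}
Indeed, a vertex $x$ contributes
$w(x)\bigl([x\text{ is reached}]-[\text{all edges at $x$ are in }X]\bigr)$
to $g(X)$. The first bracket is constant or tests a single edge, so it satisfies~(\ref{eq:submodular}) with equality. The second satisfies the reverse inequality.

Now let $Z$ be a closed subset of $P$ with the smallest $g(Z)$. Since $g(Z)<w(v)$, the root is not guarded, so $Z$ contains the first edge of $P$. For every closed $X$ we have $g(X\cap Z)\geq g(Z)$, and if $X\subseteq P$ then also $g(X\cup Z)\geq g(Z)$. By~(\ref{eq:submodular}),
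\begin{equation}\label{eq:uncross}
g(X\cup Z)\leq g(X),\qquad\text{and}\qquad g(X\cap Z)\leq g(X)\ \text{ if }X\subseteq P.
\end{equation}
Let $Q'$ clear $Z$ in the order of $P$, and then $Q\setminus Z$ in the order of $Q$. Each move of $Q'$ repeats a move of $P$ or of $Q$, with the resulting clear set $X$ replaced by $X\cap Z$ or by $X\cup Z$, respectively. By~(\ref{eq:cost}) and~(\ref{eq:uncross}) its cost does not grow, so $\sn(Q')\leq\sn(Q)$. Finally, $g(Q')=g(Q\cup Z)\leq g(Q)$.
\end{proof}

\section{A recurrence for bounded-degree trees}
\label{sec:alg}

For a vertex $v$ and a set $S\subseteq N(v)$, let $T(v,S)$ be the subtree, rooted at $v$, induced by $v$ and the components of $T-v$ that meet $S$. Deleting an edge $vu$, $u\in S$, splits it into $T(v,S\setminus\{u\})$ and $T(u,N(u)\setminus\{v\})$. We compute a complete search $\sigma(v,S)$ of each $T(v,S)$, smaller trees first. The search $\sigma(v,\emptyset)$ is empty. For $S\neq\emptyset$ there are two steps.
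\begin{description}
\item[Step 1.] For each $u\in S$, let $\tau_u$ be the edge $vu$ followed by the merge of $\sigma(v,S\setminus\{u\})$ and $\sigma(u,N(u)\setminus\{v\})$.
\item[Step 2.] Let $\sigma(v,S)$ be a search $\tau_u$ whose first block has the smallest value of $\sn$.
\end{description}

\begin{lemma}\label{lem:dominant}
Each $\sigma(v,S)$ is a dominant search of $T(v,S)$.
\end{lemma}
\begin{proof}
We use induction on the number of edges, the case $S=\emptyset$ being trivial. Once $vu$ is clear, the guarded vertices and the costs in $T(v,S)$ are those of the forest left by deleting $vu$. So the induction hypothesis and Lemma~\ref{lem:merge} give, for every $u\in S$:
\begin{equation}\label{eq:candidate}
\text{if a search $Q$ begins with $vu$, then $\tau_u$ has a prefix $\preceq Q$.}
\end{equation}
Let $P$ be the first block of $\sigma(v,S)$, so that $g(P)<g(\emptyset)=w(v)$. Let $Q$ be any search. If $g(Q)\geq w(v)$, then the empty prefix is $\preceq Q$. Otherwise $Q$ begins with some edge $vu$, and the prefix given by~(\ref{eq:candidate}) contains the first block of $\tau_u$. Hence $\sn(P)\leq\sn(Q)$ by Step~2. Lemma~\ref{lem:first} yields a search $Q'\preceq Q$ with the same first edge as $\sigma(v,S)$. By~(\ref{eq:candidate}) applied to $Q'$, some prefix of $\sigma(v,S)$ is $\preceq Q'\preceq Q$.
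\end{proof}

In particular, $\sigma(v,N(v))$ is optimal for the starting vertex $v$, and the best of these $n$ searches is optimal for $T$. Store with each move its cost and the resulting value of $g$. Then $\tau_u$ and its blocks are found by a linear scan, using $O(n)$ additions, subtractions and comparisons of numbers bounded by the total weight of $T$. The number of triples $(v,S,u)$ is $\sum_v\deg(v)2^{\deg(v)-1}\leq 2^{\Delta}n$. We have proved the following.

\begin{theorem}\label{thm:alg}
An optimal connected search strategy for a tree with arbitrary vertex and edge weights can be found in $O(2^{\Delta}n^2)$ time, whether the starting vertex is prescribed or free. For trees of bounded degree the time is $O(n^2)$.\qed
\end{theorem}

\section{Searching weighted subdivided stars is hard}
\label{sec:hard}

\subsection{The tree}

An instance of Vertex Cover consists of a graph $H$, with vertices $1,\ldots,q$ and edges $e_1,\ldots,e_m$, and an integer $h$. The question is whether some set of at most $h$ vertices meets every edge. We may assume that $m\geq1$ and $2\leq h\leq q$. Put
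\[M=hm,\qquad A=(q+1)M,\qquad R=(h-1)A,\qquad k=2R+(q-h)M.\]
The tree $T$ has a center $r$ and $q+1$ \emph{legs}, numbered $j=0,\ldots,q$. Leg $0$ corresponds to no vertex of $H$. Leg $j$ is the path
\[a_j^1,\ b_j^1,\ a_j^2,\ b_j^2,\ \ldots,\ a_j^m,\ b_j^m,\ c_j,\ d_j,\ z_j,\]
and $a_j^1$ is adjacent to $r$. All edges have weight $1$, and
\begin{align*}
w(r)&=R, & w(a_j^t)&=A-t, & w(b_j^t)&=R+(h-1)t+[j\notin e_t],\\
w(c_j)&=M, & w(d_j)&=k-qM, & w(z_j)&=1.
\end{align*}
By~(\ref{eq:cost}), the cost of a move is the guarded weight after it, plus $1$ if the move enters a leaf. Since $m<M$ and $(h-1)m+1\leq M$, we have
\begin{equation}\label{eq:sizes}
M\leq qM<w(a_j^t)<A\leq R<w(b_j^t)\leq R+M\leq k.
\end{equation}
In particular, all weights lie between $1$ and $k$. Both directions of the proof rest on the identity
\begin{equation}\label{eq:key}
(q-h)M+(h-1)(A-t)+w(b_j^t)=k+[j\notin e_t].
\end{equation}
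It describes the position in which $q-h$ legs are guarded at their vertices $c_j$, and $h$ legs at their vertices $a_j^t$. With $k$ searchers, one of these $h$ legs can advance exactly when it corresponds to an end of $e_t$.

\subsection{Vertex covers and search strategies}

\begin{lemma}\label{lem:cover_to_search}
If $H$ has a vertex cover of size at most $h$, then $T$ has a connected $k$-search strategy starting at $z_0$.
\end{lemma}
\begin{proof}
Let $C\subseteq\{1,\ldots,q\}$ be a cover of size exactly $h$. In each step below the legs are handled one at a time.
\begin{description}
\item[Step 1.] Clear the path from $z_0$ to $r$. Only one vertex is guarded at any moment, so the cost is at most $k$.
\item[Step 2.] Advance each leg $j\in\{1,\ldots,q\}\setminus C$ to $c_j$. By~(\ref{eq:sizes}), the cost is at most $R+(q-h-1)M+(R+M)=k$.
\item[Step 3.] Advance each leg $j\in C$ to $a_j^1$. The last of these moves releases $r$, and $A\leq R$. So the cost is at most $(q-h)M+R+(h-1)A=k$.
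\item[Step 4.] For $t=1,\ldots,m$, advance each leg $j\in C$ from $a_j^t$ through $b_j^t$ to the next vertex, beginning with a leg $j\in e_t$. By~(\ref{eq:key}), the cost for this first leg is $k$. Every leg stops at a vertex lighter than $a_j^t$. So for each later leg at least one searcher has been saved, which pays for the term $[j\notin e_t]$.
\item[Step 5.] Now exactly $c_1,\ldots,c_q$ are guarded. Finish each leg, at cost at most $(q-1)M+(k-qM)<k$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{lem:search_to_cover}
If $T$ has a connected $k$-search strategy, with any starting vertex, then $H$ has a vertex cover of size at most $h$.
\end{lemma}
\begin{proof}
Say that a leg is \emph{opened} when its edge to $r$ is cleared. Only the leg opened first can contain the starting vertex, and we ignore that leg. The other $q$ legs are cleared from $r$ outwards. Call the first $q-h$ of them to be opened \emph{early}, and let $C$ be the set of the last $h$.

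Fix $t$, and consider the first move that reaches a vertex $b_j^t$ with $j\in C$. We show that $j\in e_t$ by counting the guards after this move.

From the time $r$ is reached until the end of this move, either $r$ or an $a$- or $b$-vertex of leg $j$ is guarded. By~(\ref{eq:sizes}) this takes more than $qM$ searchers, so no early leg $i$ has reached $d_i$. All early legs were opened before leg $j$. Hence each of them has a guarded vertex of weight at least $M$, and together they contribute at least $(q-h)M$.

If $r$ is still guarded, it contributes $R\geq(h-1)(A-t)$. If it is not, then the other $h-1$ legs $i\in C$ are all open, and none has reached $b_i^t$. Each of them then has a guarded vertex of weight at least $A-t$, which again gives at least $(h-1)(A-t)$.

Adding $w(b_j^t)$ and using~(\ref{eq:key}), we count at least $k+[j\notin e_t]$ searchers. Thus $j\in e_t$. As $t$ was arbitrary, $C\setminus\{0\}$ is a vertex cover.
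\end{proof}

The tree has $n=(q+1)(2m+3)+1$ vertices, its weights are at most $k=O(q^3m)=O(n^3)$, and it is constructed in polynomial time. Lemmas~\ref{lem:cover_to_search} and~\ref{lem:search_to_cover} show that the reduction is correct both for a free start and for the prescribed start $z_0$. Both problems are in NP, since a root and an order of the edges can be checked using~(\ref{eq:cost}). This gives our second theorem.

\begin{theorem}\label{thm:hard}
Deciding whether a weighted tree has a connected $k$-search strategy is strongly \textup{NP}-complete, whether the starting vertex is prescribed or free. This holds even for subdivided stars with all edge weights equal to $1$ and vertex weights in $O(n^3)$.\qed
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

Theorems~\ref{thm:alg} and~\ref{thm:hard} recover both results of~\cite{Der} on connected searching, with a smaller running time and a narrower class of hard trees. The two proofs locate the difficulty in the same choice: which branches at a vertex are left for last. The recurrence tries every such set, and the reduction shows that at a single vertex this set can be forced to be a vertex cover of a given graph.

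\end{document}
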